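# A short proof of the graphon McKean–Vlasov limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harchaoui, Oh, Pal, Somani and Tripathi proved that large symmetric matrices of interacting reflected diffusions converge in cut norm to a deterministic curve of kernels. We give a short proof of their theorem, including existence and uniqueness of the limit. It uses one Lipschitz estimate and one fourth moment, and needs no exchangeable arrays, sampling lemma or other graph limit theory. It also works under weaker hypotheses. A refinement gives the optimal rate $n^{-1/2}$.

## 1. Setting and results

### The model

A *kernel* is a symmetric measurable function $[0,1]^2\to[-1,1]$. Let $\mathcal W$ be the space of kernels with the $L^2$ metric. For a bounded symmetric function $D$, let $\|D\|_{\rm op}$ be its norm as an integral operator on $L^2[0,1]$. Then
$$
\|D\|_\square:=\sup_{A,A'\subset[0,1]}\Big|\int_{A\times A'}D\Big|\ \le\ \|D\|_{\rm op}\ \le\ \|D\|_2 .
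$$
All functions of the label $u=(x,y)\in[0,1]^2$ will be symmetric. The random label $U$ is uniform on $\{x\le y\}$, so that $\mathbb E\,D(U)^2=\|D\|_2^2$.

Divide $[0,1]$ into equal intervals $Q_1,\dots,Q_n$, and put $c(u)=\{i,j\}$ for $u$ in the cell $Q_i\times Q_j$. We identify symmetric $n\times n$ matrices with functions that are constant on cells. Let $\mathcal W_n$ be the set of such kernels.

The coefficients $b_u(z,V)$ and $\sigma_u(z,V)$ are measurable real functions of $(u,z,V)\in[0,1]^2\times[-1,1]\times\mathcal W$. As in [1], they restrict to matrices: for $V\in\mathcal W_n$, the functions $u\mapsto b_u(V(u),V)$ and $u\mapsto\sigma_u(V(u),V)$ are a.e. constant on cells.

Let $B_{\{i,j\}}$, $1\le i\le j\le n$, be independent Brownian motions. The matrix diffusion $X^n_t\in\mathcal W_n$ starts at $W_0^n\in\mathcal W_n$ and solves
$$
dX^n_t(u)=b_u\big(X^n_t(u),X^n_t\big)\,dt+\sigma_u\big(X^n_t(u),X^n_t\big)\,dB_{c(u)}(t)+dL^-_t(u)-dL^+_t(u). \tag{1}
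$$
The terms $L^\pm$ reflect each entry at $\pm1$.

The *graphon McKean–Vlasov equation* involves a single Brownian motion $B$, independent of $U$. Given $W_0\in\mathcal W$, it asks for a reflected process $Y$ with $Y_0=W_0(U)$ and a deterministic curve $\Gamma$ in $\mathcal W$ such that
$$
dY_t=b_U(Y_t,\Gamma_t)\,dt+\sigma_U(Y_t,\Gamma_t)\,dB_t+dL^-_t-dL^+_t,\qquad \Gamma_t(U)=\mathbb E[Y_t\mid U]. \tag{2}
$$

### Previous results

The main theorem of Harchaoui, Oh, Pal, Somani and Tripathi is [1, Theorem 1.4]. Its general form is [1, Proposition 4.9], with well-posedness in Propositions 4.5 and 4.6. The coefficients are assumed to be essentially bounded in $u$, uniformly Lipschitz in $z$, and to satisfy the pointwise condition
$$
|b_u(z,V)-b_u(z,V')|+|\sigma_u(z,V)-\sigma_u(z,V')|\le\kappa\|V-V'\|_\square , \tag{P}
$$
with $\sigma$ independent of $z$. The conclusion is that (2) is well posed and that $\|W^n_0-W_0\|_2\to0$ implies
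$$
\sup_{t\le T}\|X^n_t-\Gamma_t\|_\square\to0\quad\text{in probability, for every }T .
$$
Theorem 1.4 of [1] is the case where $\sigma$ is constant and $b_u(z,V)=-\phi(V)(u)$, with $\phi$ the derivative of an objective function.

The proof in [1] constructs an infinite exchangeable array of diffusions and proves a law of large numbers for it. It couples this array to a random $k\times k$ submatrix of $X^n$. It then returns to the full matrix through the cut-norm sampling lemma [5, Lemma 10.6], and takes an iterated limit in $n$ and $k$ with a slowly growing truncation level. The rate sketched in [1, Remark 4.11], with the choice $k=n^{2/7}$ made there, is $n^{-1/112}$ up to logarithms.

Athreya, Pal, Somani and Tripathi [2] extend the theorem to measure-valued graphons, again in the framework of exchangeable arrays. Zhou [3] and Fournier and Zhou [4] prove coupling estimates of order $n^{-1/2}$ for particles with evolving edge weights. In their models the coefficients of an edge depend on that edge and its two endpoints, rather than on the whole matrix. I know of no proof of the theorem simpler than the one in [1].

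### What is new

Define a pseudometric on $\mathcal W$ by
$$
\rho(V,V')^2=\int\sup_{z}\Big(|b_u(z,V)-b_u(z,V')|+|\sigma_u(z,V)-\sigma_u(z,V')|\Big)^2du .
$$
We assume only the following.

* **(H1)** $b$ and $\sigma$ are bounded by $\kappa$ and $\kappa$-Lipschitz in $z$, and $\rho(V,V')\le\kappa\|V-V'\|_2$.
* **(H2)** $\rho(V_k,V)\to0$ whenever $\|V_k-V\|_\square\to0$.

The hypotheses of [1] imply these, after discarding a null set of labels and enlarging $\kappa$. Indeed, (P) gives $\rho(V,V')\le\kappa\|V-V'\|_\square$, and comparison with $(z,V)=(0,0)$ gives a uniform bound. Joint measurability is automatic there, since the coefficients are measurable in $u$ and continuous in $(z,V)$.

**Theorem 1.** *Assume (H1) and (H2). Then (2) has a pathwise unique strong solution. If $\|W_0^n-W_0\|_2\to0$, then for every $T$,*
$$
\mathbb E\sup_{t\le T}\|X^n_t-\Gamma_t\|_{\rm op}\longrightarrow0 .
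$$
*In particular, $X^n\to\Gamma$ locally uniformly in cut norm, in probability.*

Throughout, $C$ denotes constants depending only on $\kappa$ and $T$.

**Theorem 2.** *Assume (H1) and $\rho(V,V')\le\kappa\|V-V'\|_{\rm op}$, as is the case under the hypotheses of [1]. Then*
$$
\mathbb E\sup_{t\le T}\|X^n_t-\Gamma_t\|_{\rm op}\le C\big(\|W^n_0-W_0\|_2+n^{-1/2}\big).
$$
*The order $n^{-1/2}$ cannot be improved, even in cut norm.*

The main contribution is the proof of Theorem 1, given in full in Section 2. The idea is to run the limit equation at **every** label $u$, driven by the Brownian motion of the cell containing $u$. The resulting random kernel has mean exactly $\Gamma_t$ and independent cells. It can also be compared with $X^n$ point by point, so no sampling is needed.

This is a version of the synchronous coupling of McKean and Sznitman [6]; see [10] for its use with continuously labelled particles. The four-cycle bound used below is classical, and [1] also combines it with continuity in time. Sections 3 and 4 are not needed for Theorem 1.

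## 2. Proof of Theorem 1

### Reflection

We recall the Skorokhod map on $[-1,1]$; see [7]. For every càdlàg path $y$ with $y_0\in[-1,1]$, there is a unique $[-1,1]$-valued path $\Lambda(y)=x=y+\ell$ with $\ell=L^--L^+$, where $L^\pm$ are nondecreasing, start at $0$, and increase only when $x=\pm1$. Moreover,
$$
\sup_{s\le t}|\Lambda(y)_s-\Lambda(y')_s|\le2\sup_{s\le t}|y_s-y'_s| . \tag{3}
$$
To see (3), call the last supremum $\varepsilon$. At times when $\ell-\ell'>\varepsilon$ we have $x>x'$. Hence $x>-1$ and $x'<1$, so $d(\ell-\ell')\le0$. Thus $\ell-\ell'$ never exceeds $\varepsilon$ on $[0,t]$, and by symmetry neither does $\ell'-\ell$.

By (H1), equation (1) is a finite-dimensional reflected SDE with Lipschitz coefficients. The usual Picard iteration, with (3), gives its unique strong solution.

### Step 1: a Lipschitz estimate

Take a filtered probability space with a Brownian motion $B$ and a label $U$ known at time $0$. An *input* $(\xi,Z,V)$ consists of a kernel $\xi$ and càdlàg adapted processes $Z$ in $[-1,1]$ and $V$ in $\mathcal W$. Put
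$$
\Phi(\xi,Z,V)=\Lambda(I),\qquad I_t=\xi(U)+\int_0^tb_U(Z_s,V_s)\,ds+\int_0^t\sigma_U(Z_s,V_s)\,dB_s . \tag{4}
$$
Write $d_t(Z,Z')^2=\mathbb E\sup_{s\le t}|Z_s-Z'_s|^2$.

**Lemma 3.** *Let $\Phi,\Phi'$ come from two inputs for which $(V,V')$ is independent of $U$. Then, for $t\le T$,*
$$
d_t(\Phi,\Phi')^2\le C\|\xi-\xi'\|_2^2+C\int_0^t\Big(d_s(Z,Z')^2+\mathbb E\rho(V_s,V'_s)^2\Big)ds .
$$

*Proof.* Let $\Delta b_s$ and $\Delta\sigma_s$ be the differences of the integrands in (4). By (3), Cauchy–Schwarz, Doob's inequality and Itô's isometry,
$$
d_t(\Phi,\Phi')^2\le12\Big(\|\xi-\xi'\|_2^2+\int_0^t\big(T\,\mathbb E|\Delta b_s|^2+4\,\mathbb E|\Delta\sigma_s|^2\big)ds\Big).
$$
Each of the two expectations is at most $2\kappa^2\,\mathbb E|Z_s-Z'_s|^2+2\,\mathbb E\rho(V_s,V'_s)^2$. To see this, change $Z$ to $Z'$ and then $V$ to $V'$. For the second change, integrate over $U$ first, using independence. ∎

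### Step 2: the limit exists and is unique

For a continuous adapted process $Z$ in $[-1,1]$, define a deterministic curve of kernels by $\bar Z_t(U)=\mathbb E[Z_t\mid U]$. By Jensen's inequality this curve is continuous, and $\|\bar Z_t-\bar Z'_t\|_2\le d_t(Z,Z')$.

Solutions of (2) are exactly the fixed points of $\Psi(Z)=\Phi(W_0,Z,\bar Z)$. Lemma 3 and (H1) give
$$
d_t(\Psi Z,\Psi Z')^2\le C\int_0^td_s(Z,Z')^2ds,
\qquad\text{so}\qquad
d_T(\Psi^kZ,\Psi^kZ')^2\le\frac{(CT)^k}{k!}\,d_T(Z,Z')^2 .
$$
A power of $\Psi$ is therefore a contraction for the complete metric $d_T$. Hence (2) has a unique solution on every $[0,T]$, and so on $[0,\infty)$.

On the canonical space of $(U,B)$, the solution is $Y=F(U,B)$ for a Borel map $F$ into the continuous $[-1,1]$-valued paths. As for any strong solution, $F(U,B)$ then solves (2) on every other space as in Step 1. We may take $\Gamma_t(u)=\mathbb E F_t(u,B)$ for every $u$.

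### Step 3: independent cells average out

Using the Brownian motions of (1), define
$$
Y^n_t(u)=F_t\big(u,B_{c(u)}\big),\qquad D_t=Y^n_t-\Gamma_t .
$$
Each $D_t(u)$ is centred, is bounded by $2$, and depends only on $B_{c(u)}$.

**Lemma 4.** $\ \mathbb E\sup_{t\le T}\|D_t\|_{\rm op}\to0$ *as* $n\to\infty$.

*Proof.* For a bounded symmetric $D$ with operator powers $D^p$, self-adjointness gives
$$
\|D\|_{\rm op}^{2p}=\|D^p\|_{\rm op}^2\le\|D^p\|_2^2=\int_{[0,1]^{2p}}D(x_1,x_2)D(x_2,x_3)\cdots D(x_{2p},x_1)\,dx. \tag{5}
$$
Take $D=D_t$ and $p=2$. If $x_1,\dots,x_4$ lie in four different intervals $Q_i$, the four factors are independent and centred. The remaining quadruples have measure at most $6/n$. Therefore
$$
\mathbb E\|D_t\|_{\rm op}^4\le96/n. \tag{6}
$$

Now fix $h\in(0,1]$, let $[t]$ be the last multiple of $h$ not exceeding $t$, and put
$$
\omega(h)^2=\mathbb E\sup_{t\le T}|Y_t-Y_{[t]}|^2=\mathbb E\int\sup_{t\le T}|Y^n_t(u)-Y^n_{[t]}(u)|^2du .
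$$
This does not depend on $n$, and tends to $0$ with $h$ because $Y$ is bounded and continuous. By Jensen's inequality, $\omega(h)$ bounds both $\mathbb E\sup_{t\le T}\|Y^n_t-Y^n_{[t]}\|_2$ and $\sup_{t\le T}\|\Gamma_t-\Gamma_{[t]}\|_2$. Hence
$$
\mathbb E\sup_{t\le T}\|D_t\|_{\rm op}\le\mathbb E\max_{kh\le T}\|D_{kh}\|_{\rm op}+2\omega(h). \tag{7}
$$
By (6), the first term on the right is at most $\big(96(1+T/h)/n\big)^{1/4}$. Let $n\to\infty$ and then $h\to0$. ∎

### Step 4: comparison

Take $U$ independent of all the $B_{\{i,j\}}$ and add it to their filtration at time $0$. Then $B=B_{c(U)}$ is a Brownian motion in this filtration, and (1) and (2) give
$$
X^n(U)=\Phi\big(W^n_0,X^n(U),X^n\big),\qquad Y^n(U)=\Phi\big(W_0,Y^n(U),\Gamma\big).
$$
The kernel-valued processes $X^n$ and $Y^n$ are independent of $U$, so
$$
e(t):=d_t\big(X^n(U),Y^n(U)\big)^2\ \ge\ \mathbb E\sup_{s\le t}\|X^n_s-Y^n_s\|_2^2 .
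$$
By (H1),
$$
\rho(X^n_s,\Gamma_s)\le\kappa\|X^n_s-Y^n_s\|_2+\rho(Y^n_s,\Gamma_s).
$$
Lemma 3 therefore gives
$$
e(t)\le C\|W^n_0-W_0\|_2^2+C\int_0^t\Big(e(s)+\mathbb E\rho(Y^n_s,\Gamma_s)^2\Big)ds .
$$
By Grönwall's inequality,
$$
e(T)\le C\|W^n_0-W_0\|_2^2+C\int_0^T\mathbb E\rho(Y^n_s,\Gamma_s)^2ds. \tag{8}
$$
For each $s$, Lemma 4 and (H2) show that $\rho(Y^n_s,\Gamma_s)\to0$ in probability. Since $\rho\le4\kappa$, bounded convergence gives $e(T)\to0$. Finally,
$$
\mathbb E\sup_{t\le T}\|X^n_t-\Gamma_t\|_{\rm op}\le e(T)^{1/2}+\mathbb E\sup_{t\le T}\|D_t\|_{\rm op}, \tag{9}
$$
and both terms tend to $0$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

We sharpen the two terms in (7).

**Continuity in time.** Consider any grid $0=t_0<t_1<\cdots\to\infty$ with steps $\tau_k=t_{k+1}-t_k\le h\le1$. Let $[t]$ be the last grid point not exceeding $t$. For any $I$ as in (4), the Burkholder–Davis–Gundy inequality on each step gives
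$$
\mathbb E\sup_{t\le T}|I_t-I_{[t]}|^4\le C\sum_{t_k\le T}\tau_k^2\le Ch. \tag{10}
$$
Write $Y=\Lambda(I)$. Applying (3) to $I$ and to $I$ stopped at $[t]$ gives
$$
|Y_t-Y_{[t]}|\le2\sup_{[t]\le s\le t}|I_s-I_{[t]}| .
$$
Hence $\omega(h)\le Ch^{1/4}$.

**Fixed times.** We compare closed walks with those of a Wigner matrix, following an idea of Bandeira and van Handel [8]. Let $G$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, equal to $2$ with probability $1/3$ and to $-1$ otherwise. The entries are centred, and their $k$th moments $(2^k+2(-1)^k)/3$ are at least $1$ for $k\ge2$.

The spectral norm of $G$ satisfies the standard bound [9, Corollary 4.4.8]
$$
\mathbb P\big(\|G\|>C(\sqrt n+r)\big)\le4e^{-r^2},\qquad r>0 .
$$
Integrating it gives $\mathbb E\|G\|^{2n}\le(C\sqrt n)^{2n}$.

Use (5) with $D=D_t$ and $p=n$. Suppose $x_l\in Q_{i_l}$ for each $l$, with indices taken cyclically.

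* If some unordered pair $\{i_l,i_{l+1}\}$ occurs exactly once, then $\mathbb E\prod_lD_t(x_l,x_{l+1})$ and $\mathbb E\prod_lG_{i_li_{l+1}}$ both vanish.
* Otherwise the first expectation is at most $2^{2n}$ and the second is at least $1$.

Integrating over $x$, we obtain
$$
\mathbb E\|D_t\|_{\rm op}^{2n}\le(2/n)^{2n}\,\mathbb E\operatorname{tr}G^{2n}\le n(2/n)^{2n}\,\mathbb E\|G\|^{2n}\le(C/\sqrt n)^{2n}. \tag{11}
$$

**Conclusion.** Take $h=n^{-2}$ in (7). By (11),
$$
\mathbb E\sup_{t\le T}\|D_t\|_{\rm op}\le(1+Tn^2)^{1/(2n)}\,Cn^{-1/2}+Cn^{-1/2}\le Cn^{-1/2}.
$$
Also by (11), $\mathbb E\rho(Y^n_s,\Gamma_s)^2\le\kappa^2\,\mathbb E\|D_s\|^2_{\rm op}\le C/n$. Substituting these bounds into (8) and (9) proves the estimate.

**Sharpness.** Take $b=0$, $\sigma=1$, $W_0^n=W_0=0$ and $T>0$. Then $\Gamma=0$ by symmetry. The entries $\zeta_{ij}$, $i\le j$, of $X^n_T$ are i.i.d., bounded, centred and nondegenerate. Test the cut norm on the columns $j\le n/2$ and on those rows $i>n/2$ whose sum over these columns is positive. This gives
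$$
\mathbb E\|X^n_T\|_\square\ge\frac1{2n}\,\mathbb E\Big(\sum_{j\le n/2}\zeta_{jn}\Big)_+ .
$$
By the central limit theorem, the right side is at least a positive multiple of $n^{-1/2}$ for large $n$. ∎

## 4. Complements

### Propagation of chaos

The infinite exchangeable array of [1] is $F\big((U_i,U_j),B'_{ij}\big)$, $i<j$, for independent uniform variables $U_i\in[0,1]$ and independent Brownian motions $B'_{ij}$.

With probability at least $1-k^2/n$, the points $U_1,\dots,U_k$ lie in different intervals. Conditionally on such points, $\big(Y^n(U_i,U_j)\big)_{i<j\le k}$ has exactly the conditional law of that array. Since $e(T)\to0$, the sampled paths $\big(X^n(U_i,U_j)\big)_{i<j\le k}$ converge to the array in law.

### Stochastic gradient descent

Lemma 3 also gives the small-step limit [1, Theorem 1.3]. For $V\in\mathcal W_n$, write $b(V)$ for the matrix $u\mapsto b_u(V(u),V)$, and similarly $\sigma(V)$. On a grid as in (10), projected noisy stochastic gradient descent is the step process $S$ with $S_0=W^n_0$ and
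$$
S_{t_{k+1}}=\Pi\Big(S_{t_k}+\tau_k\big(b(S_{t_k})+\eta_{k+1}\big)+\sigma(S_{t_k})\circ\Delta_kB\Big).
$$
Here $\Pi$ is the entrywise projection onto $[-1,1]$, $\circ$ is the entrywise product, and $\Delta_kB$ is the matrix of Brownian increments over $[t_k,t_{k+1}]$. The gradient error $\eta_{k+1}$ is a symmetric matrix revealed at time $t_{k+1}$, in a filtration for which the $B_{\{i,j\}}$ remain Brownian. It is centred given the past at time $t_k$, and $\mathbb E\|\eta_{k+1}\|_2^2\le\kappa^2$.

**Proposition 5.** *Under (H1), $\ \mathbb E\sup_{t\le T}\|S_t-X^n_t\|_2^2\le C\sqrt h$.*

*Proof.* Take an independent label $U$ as in Step 4. Let $I$ be given by (4) for the input $(W^n_0,S(U),S)$, and put $M_t=\sum_{t_{k+1}\le t}\tau_k\eta_{k+1}(U)$. On step paths $\Lambda$ acts by successive projection, so $S(U)=\Lambda(I_{[\cdot]}+M)$.

Doob's inequality gives $\mathbb E\sup_{t\le T}M_t^2\le4\kappa^2Th$. Together with (3) and (10), this yields $d_T(S(U),\Lambda(I))^2\le C\sqrt h$. Comparing $\Lambda(I)$ with $X^n(U)$ by Lemma 3 and (H1), we get
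$$
d_t\big(S(U),X^n(U)\big)^2\le C\sqrt h+C\int_0^td_s\big(S(U),X^n(U)\big)^2ds .
$$
Grönwall's inequality finishes the proof. ∎

Since $C$ does not depend on $n$, the limits $h\to0$ and $n\to\infty$ may be taken together.

### Homomorphism densities

The weaker hypotheses are useful because (P) fails for the triangle density, contrary to the claim in [1, §5.1]. Its derivative is $\phi(V)(x,y)=3\int V(x,z)V(z,y)\,dz$. For $V=\mathbf 1\{\min(x,y)<\varepsilon\}$ we have $\|V\|_\square\le2\varepsilon$, while $\phi(V)-\phi(0)=3$ on $[0,\varepsilon)^2$.

Theorems 1 and 2 do apply to the homomorphism density of every simple graph. Its derivative is a finite linear combination of functions
$$
f_H(V)(x_1,x_2)=\int\prod_{pq\in E(H)}V(x_p,x_q)\prod_{r\ge3}dx_r ,
$$
where $H$ is simple and the vertices $1,2$ are not adjacent. These functions are bounded by $1$ and are constant on cells when $V\in\mathcal W_n$. It remains to check that
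$$
\|f_H(V)-f_H(V')\|_2\le|E(H)|\,\|V-V'\|_{\rm op}.
$$

Replace $V$ by $V'$ one edge $pq$ at a time, naming its endpoints so that $q\ge3$. The resulting integrand is $(V-V')(x_p,x_q)\,\alpha\beta$, where $|\alpha|,|\beta|\le1$, $\alpha$ does not depend on $x_q$, and $\beta$ does not depend on $x_p$. With all other variables fixed, $\int(V-V')(x_p,x_q)\,\beta\,dx_q$ has $L^2(dx_p)$ norm at most $\|V-V'\|_{\rm op}$. Multiplying by $\alpha$ and averaging over the remaining $x_r$, $r\ge3$, cannot increase the $L^2$ norm. Summing over the edges proves the bound.

### Hypothesis (H2) cannot be dropped

Take $b=0$, $\sigma_u(z,V)=1-V(u)^2$ and $W_0^n=W_0=1/2$. Then (H1) holds. The entries of $X^n$ are independent solutions of $dX=(1-X^2)\,dB$. They need no reflection and are martingales, so the argument for (6) shows that $X^n_t\to1/2$ in cut norm, in probability, for every $t$.

However, $\Gamma\equiv1/2$ does not solve (2). It would make $Y$ a reflected Brownian motion with coefficient $3/4$, whose mean tends to $0$ as $t\to\infty$. Thus a non-constant diffusion coefficient needs some hypothesis beyond Lipschitz continuity in $L^2$, such as (P) in [1, Proposition 4.9] or (H2) here.

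## References

[1] Z. Harchaoui, S. Oh, S. Pal, R. Somani and R. Tripathi, *Stochastic optimization on matrices and a graphon McKean–Vlasov limit*, arXiv:2210.00422. Numbering refers to the revised version.

[2] S. Athreya, S. Pal, R. Somani and R. Tripathi, *Path convergence of Markov chains on large graphs*, arXiv:2308.09214.

[3] D. Zhou, *Non-exchangeable mean-field theory for adaptive weights: propagation of dissociatedness and graphon sampling lemma*, arXiv:2506.13587.

[4] N. Fournier and D. Zhou, *Mean-field theory via dissociated arrays for particle systems interacting through noisy weights*, arXiv:2606.12135.

[5] L. Lovász, *Large Networks and Graph Limits*, American Mathematical Society, 2012.

[6] A.-S. Sznitman, *Topics in propagation of chaos*, École d'Été de Probabilités de Saint-Flour XIX, Lecture Notes in Mathematics 1464, Springer, 1991.

[7] Ł. Kruk, J. Lehoczky, K. Ramanan and S. Shreve, *An explicit formula for the Skorokhod map on $[0,a]$*, Ann. Probab. 35 (2007), 1740–1768.

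[8] A. S. Bandeira and R. van Handel, *Sharp nonasymptotic bounds on the norm of random matrices with independent entries*, Ann. Probab. 44 (2016), 2479–2506.

[9] R. Vershynin, *High-Dimensional Probability*, first edition, Cambridge University Press, 2018.

[10] E. Bayraktar, S. Chakraborty and R. Wu, *Graphon mean field systems*, arXiv:2003.13180.
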